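\documentclass[pra,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\begin{center}
{\large\bf Sharp threshold for block-scaled transfer of arbitrary multi-qubit states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Block-scaled transfer multiplies each multiple quantum (MQ) coherence matrix of the sender's state by a number. It was introduced for special one- and two-qubit states. We show that a homogeneous $XX$ chain of $N$ spins, at any temperature, can transfer every state of $M$ qubits in this way, deterministically and with a single scale factor exponentially close to one. The protocol applies one operation to the first $m$ spins before the evolution and one to the last $m$ spins after it. For $N^{1/3}\ll m\ll N$ it works up to $M\simeq\frac{16}{3\sqrt3\,\pi}m^{3/2}N^{-1/2}$. The constant is sharp: above this threshold, at times of order $N$, the scale factors of every such protocol are exponentially small in mean square. For the chain without operations at its ends, we find all higher-order scale factors and the corresponding coherence matrices for every $M$, $N$ and temperature.
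\end{abstract}

\maketitle

\section{Introduction}
\label{Section:Introduction}

Spin chains have been studied as quantum communication lines since the work of Bose \cite{Bose}. A homogeneous chain disperses the signal, and the best-known remedies modify the couplings, either all of them \cite{CDEL} or those near the ends \cite{WLKGGB,ABCVV}.

Another series of papers keeps the chain and encodes the message. Osborne and Linden \cite{OL} showed that a wave packet of width about $N^{1/3}$ carries one qubit across $N$ nodes with high fidelity. Haselgrove \cite{Has} obtained the best packet from a singular value decomposition. Yadsan-Appleby and Osborne \cite{YO} sent many qubits by injecting packets one after another, and suggested that differently shaped packets might give additional channels. For engineered chains, it is known how to avoid initializing the line \cite{DPK,Yao} and how to correct fermionic errors by a code \cite{Kay1}.

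A third approach asks for a deformation of the state that is exactly known and does not mix the matrix elements. Coherence matrices of different orders evolve independently when the excitation number is conserved \cite{FZ}. Bochkin, Fel'dman and Zenchuk \cite{BFZ} used this to construct one- and two-qubit states whose coherence matrices are only rescaled by a thermal $XX$ chain. These block-scaled states carry one free parameter in each order. A unitary transformation of an extended receiver was then used to restore the nondiagonal elements of arbitrary states \cite{Z,FPZ}. The diagonal elements are not restored by this method, so the zero-order matrix is either left uncontrolled or fixed in advance \cite{FPZ,BFLPZ}. The latest protocols recover the whole state by a measurement that succeeds with some probability \cite{FLQWZ}. These restoring protocols are worked out for a line in its ground state, and their scale factors are evaluated numerically for particular chains.

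We ask how many qubits the homogeneous chain can transfer deterministically with exact scaling of all matrix elements. Our main results are the following.
\begin{enumerate}
\item
Let the extended sender and the extended receiver have $m$ nodes each. There is an explicit function $V(t)$ such that, for $M$ asymptotically below $V(t)$, every $M$-qubit state can be transferred block-scaled. The scale factor is common to all orders, including order zero, and is exponentially close to one. The line may be at any temperature.
\item
For $M$ asymptotically above $V(t)$, no operations on these $m$ nodes can prevent the scale factors from being exponentially small in mean square.
\item
For $N^{1/3}\ll m\ll N$, the maximum of $V(t)$ over times of order $N$ is asymptotically $\frac{16}{3\sqrt3\,\pi}m^{3/2}N^{-1/2}$. Hence $m\simeq3(\pi/16)^{2/3}(M^2N)^{1/3}$ nodes are necessary and sufficient for $M$ qubits. Placing $M$ packets of Ref.~\cite{OL} side by side takes of order $MN^{1/3}$ nodes and gives only approximate transfer.
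\item
The problem of Ref.~\cite{BFZ}, with no operations at the ends, is solved for all $M$, $N$ and temperatures in terms of one $M\times M$ matrix.
\end{enumerate}

Several tools come from earlier work. Besides those of Refs.~\cite{OL,Has,Kay1}, we use the counting of modes by phase-space area and by a comparison of two traces \cite{LP,Landau}, random stabilizer codes \cite{CRSS}, and the structural physical approximation of a linear map \cite{HE}. The even-order part of result 4 is an instance of the known structure of quasi-free fermionic maps \cite{Bravyi,DFP,FW}. To our knowledge, results 1--3 are new.

The paper is arranged as follows. Sec.~\ref{Section:block} gives the model and definitions. Sec.~\ref{Section:bare} treats the line with an $M$-qubit sender and receiver. The threshold for the line with extended sender and receiver is proved in Sec.~\ref{Section:extended} and discussed in Sec.~\ref{Section:conclusion}. The fermionic and wave-packet calculations are in the Appendix, Sec.~\ref{Section:appendix}.

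\section{Block-scaled transfer}
\label{Section:block}

We use the nearest-neighbor Hamiltonian with unit coupling constant,
\begin{equation}\label{H}
H=\sum_{j=1}^{N-1}\big(I_{jx}I_{(j+1)x}+I_{jy}I_{(j+1)y}\big).
\end{equation}
The extended sender consists of the first $m$ nodes and the extended receiver of the last $m$ nodes, with $2m\le N$. The subsystem $E$ of nodes $m+1,\dots,N$ starts in a state $\omega$. Evolution defines the map
\begin{equation}\label{Phi}
\Phi(\rho)=\Tr_{1,\dots,N-m}\big[e^{-iHt}(\rho\otimes\omega)e^{iHt}\big].
\end{equation}
The thermal line of Ref.~\cite{BFZ}, with dimensionless inverse temperature $b$, has $\omega=\varrho_\tau$, where
\begin{equation}\label{thermal}
\varrho_\tau=\bigotimes_j\frac{1+\tau Z_j}{2},\qquad \tau=\tanh\frac b2,\qquad Z=|0\rangle\langle0|-|1\rangle\langle1|.
\end{equation}
We use the symbol $\varrho_\tau$ for any number of nodes and any real $\tau$.

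A \emph{protocol} is a pair of channels, that is, completely positive trace-preserving maps. The encoder $\mathcal E$ maps the $M$-qubit sender state $\rho^{(S)}$ to the extended sender. The decoder $\mathcal D$ maps the extended receiver to $M$ qubits. The receiver state is
\begin{equation}\label{Psi}
\rho^{(R)}=\Psi(\rho^{(S)}),\qquad \Psi=\mathcal D\circ\Phi\circ\mathcal E .
\end{equation}
The two ends share no randomness or entanglement, exchange no classical messages, and do nothing during the evolution.

The $n$-order coherence matrix $\rho^{(n)}$ is the part of $\rho$ that raises the excitation number by $n$. A state is block-scaled if
\begin{equation}\label{block}
\rho^{(R;n)}=\lambda^{(n)}\rho^{(S;n)}\quad(n\ne0),\qquad
\rho^{(R;0)}-\rho_*=\lambda^{(0)}\big(\rho^{(S;0)}-\rho_*\big).
\end{equation}
Here $\rho_*$ is a fixed zero-order density matrix that takes care of normalization. Ref.~\cite{BFZ} uses $\rho_*=\mathrm{diag}(0,\dots,0,1)$.

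We call the transfer \emph{universal} if Eq.~(\ref{block}) holds for all states with one scale factor $\lambda>0$:
\begin{equation}\label{universal}
\rho^{(R)}=\lambda\rho^{(S)}+(1-\lambda)\rho_*\qquad\text{for every }\rho^{(S)}.
\end{equation}
For diagonal $\rho_*$, every matrix element is then multiplied by $\lambda$, and the diagonal ones are also shifted by known constants. If $\rho^{(S;0)}=\rho_*$, the zero-order matrix arrives unchanged, whatever the higher-order matrices are. This is the uniform scaling with $\lambda^{(0)}=1$ of Ref.~\cite{BFZ}.

The one-excitation block of $H$ is the $N\times N$ matrix $h$ whose nonzero elements are $h_{j,j\pm1}=1/2$. Our results depend on the dynamics through the $m\times m$ matrix
\begin{equation}\label{F}
F_{jk}=\big(e^{-iht}\big)_{N-m+j,\,k},\qquad j,k=1,\dots,m .
\end{equation}
We denote its eigenvalues by $\mu_j$ and its singular values by $1\ge\sigma_1\ge\dots\ge\sigma_m\ge0$.

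We also use the Jordan--Wigner operators \cite{JW} and the parities
\begin{equation}\label{JW}
c_j=Z_1\cdots Z_{j-1}\,|0\rangle\langle1|_j,\qquad \Pi=Z_1\cdots Z_m,\qquad P=Z_1\cdots Z_N=\Pi\otimes P_E .
\end{equation}
A matrix is even or odd if it commutes or anticommutes with the parity of its nodes.

\section{Communication line with $M$-qubit sender and receiver}
\label{Section:bare}

In this section $m=M$ and $\omega=\varrho_\tau$. Until Sec.~\ref{Section:exact} there is no encoder or decoder, as in Ref.~\cite{BFZ}. The higher-order matrices of a block-scaled state are then eigenvectors of $\Phi$.

\subsection{Scale factors of all orders}

For linear combinations $f_1,\dots,f_k$ of the operators $c_j$ and $c_j^\dagger$, put
\[
f_1\wedge\dots\wedge f_k=\frac1{k!}\sum_{p\in S_k}\mathrm{sgn}(p)\,f_{p(1)}\cdots f_{p(k)} .
\]
This identifies the space of $2^M\times2^M$ matrices with the exterior algebra on $2M$ generators. Let $\Gamma$ be the homomorphism of this algebra defined by
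\[
\Gamma c_k^\dagger=\sum_jF_{jk}c_j^\dagger,\qquad \Gamma c_k=\sum_j\bar F_{jk}c_j .
\]

\begin{proposition}
For all $N\ge2M$ and all $t$,
\begin{align}
\Phi(\varrho_\tau\wedge w)&=\varrho_\tau\wedge\Gamma w &&\text{for even }w,\label{even}\\
\Phi\big((\varrho_{1/\tau}\wedge w)\Pi\big)&=\tau^{N-M}\,(\varrho_{1/\tau}\wedge\Gamma w)\Pi &&\text{for odd }w,\ \tau\ne0.\label{odd}
\end{align}
For $\tau=0$ the map $\Phi$ annihilates all odd matrices.
\end{proposition}

The proof is in Sec.~\ref{Section:reduced}. Since $\varrho_\tau$ has order zero and a nonzero constant term, the map $w\mapsto\varrho_\tau\wedge w$ is invertible and preserves the coherence order. Thus the Proposition describes $\Phi$ completely.

Write $\Lambda^kF$ for the matrix of $k\times k$ minors of $F$. For $n\ge0$, the $n$-order block of $\Phi$ is similar to
\begin{equation}\label{blocks}
\tau_n\bigoplus_{k=0}^{M-n}\Lambda^{k+n}F\otimes\Lambda^k\bar F,\qquad
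\tau_n=\begin{cases}1,&n\text{ even},\\ \tau^{N-M},&n\text{ odd}.\end{cases}
\end{equation}
Its eigenvalues, which for $n\ne0$ are all the possible scale factors, are
\begin{equation}\label{factors}
\lambda^{(n)}=\tau_n\prod_{i\in A}\mu_i\prod_{j\in A'}\bar\mu_j,\qquad A,A'\subset\{1,\dots,M\},\quad |A|-|A'|=n .
\end{equation}
The corresponding coherence matrices are obtained by inserting eigenvectors $w$ of $\Gamma$ in Eqs.~(\ref{even}) and (\ref{odd}).

For $M=2$ we get $\lambda^{(2)}=\det F$. The four first-order factors found numerically in Ref.~\cite{BFZ} are $\tau^{N-2}\mu_j$ and $\tau^{N-2}\bar\mu_j\det F$, $j=1,2$, up to the sign convention for $n$.

\subsection{Perfect transfer of zero-order coherence matrix}

If all $|\mu_j|<1$, the eigenvalue $1$ occurs in the zero-order block only for $A=A'=\emptyset$. Hence the thermal matrix $\varrho_\tau$ is the only perfectly transferred zero-order matrix. For $M=2$ and $b=2.983$ its first three diagonal elements are $0.9059$, $0.0459$ and $0.0459$, as obtained numerically in Ref.~\cite{BFZ}. For $M=1$ our result differs from that of Ref.~\cite{BFZ}, where the printed one-qubit receiver matrix does not leave the thermal state invariant.

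\subsection{Number of transferred parameters}
\label{Section:parameters}

The function $\det F$ is the amplitude for moving $M$ excitations from the sender to the receiver. It is entire in $t$. It is not identically zero, because $H$ has nonnegative elements and some power of $H$ connects these two configurations. So $\det F\ne0$ except at isolated instants, which we exclude here.

Let $n=M-2k\ge1$. We claim that the scale factor $(-1)^{k(N-M)}\tau_n\det F$ has at least $\binom Mk$ linearly independent $n$-order matrices.

Changing the sign at every second node changes the sign of $h$. Therefore $\bar F=(-1)^{N-M}SFS$ with $S=\mathrm{diag}((-1)^j)$. Put $G=\Lambda^kF$. By Jacobi's identity for complementary minors, $\Lambda^{M-k}F$ is similar to $(\det F)(G^{-1})^T$. The $k$th term of (\ref{blocks}) is thus similar to the stated factor times the map $Y\mapsto GYG^{-1}$. The matrices commuting with $G$ form a space of dimension at least the size of $G$, which is $\binom Mk$. This proves the claim.

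The restriction to one parameter per order \cite{BFZ,FPZ} therefore disappears for $M\ge3$. For even $M$ and $N$, the orders $2,4,\dots,M$ carry at least $2^{M-1}-\frac12\binom{M}{M/2}$ complex parameters with the common, temperature-independent factor $\det F$. At finite $b$, any small Hermitian combination of these matrices can be added to $\varrho_\tau$ without violating positivity.

Nevertheless, evolution alone does not scale all states. Suppose that $M\ge2$ and all first-order matrices have the same nonzero factor. The term $k=0$ of (\ref{blocks}) forces $F=\mu\cdot1$, and the term $k=1$ gives $\mu|\mu|^2=\mu$. Hence $|\mu|=1$, so every excitation would have to be transferred perfectly.

\subsection{Exact scaling by an operation at the receiver}
\label{Section:exact}

The next lemma applies the structural physical approximation \cite{HE} to the inverse of a channel; see also Ref.~\cite{RTG}. We write $J(\Theta)=\sum_{x,y}|x\rangle\langle y|\otimes\Theta(|x\rangle\langle y|)$ for the Choi matrix of a map $\Theta$, and $\|\cdot\|_\diamond$ for the diamond norm. A map is completely positive exactly when its Choi matrix is nonnegative \cite{Watrous}.

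\begin{lemma}\label{Lemma:exact}
Let $\Psi_0$ be a channel on $M$ qubits that is invertible as a linear map. Let $J(\Psi_0^{-1})\ge-\nu$ with $\nu\ge0$, and let $\rho_*\ge q>0$. Then for $0<\lambda\le q/(q+\nu)$ there is a channel $\mathcal T$ such that $\mathcal T\circ\Psi_0$ has the form (\ref{universal}). If $\|\Psi_0-\id\|_\diamond\le\varepsilon\le1/2$, then $\Psi_0$ is invertible and one can take $\nu=2^{M+1}\varepsilon$.
\end{lemma}

\begin{proof}
Put $\mathcal T(Y)=\lambda\Psi_0^{-1}(Y)+(1-\lambda)\rho_*\Tr Y$. This map preserves the trace, and $J(\mathcal T)\ge-\lambda\nu+(1-\lambda)q\ge0$. For the last statement, the Neumann series gives $\|\Psi_0^{-1}-\id\|_\diamond\le2\varepsilon$. The matrix $J(\id)$ is nonnegative and has trace $2^M$. Hence $J(\Psi_0^{-1})$ differs from it by at most $2^{M+1}\varepsilon$ in norm.
\end{proof}

By (\ref{blocks}), $\Phi$ is invertible when $b>0$ and $\det F\ne0$. So in every such chain a channel on the receiver alone gives universal transfer. The resulting $\lambda$ may be very small. We now determine what is needed to make it close to one.

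\section{Communication line with extended sender and receiver}
\label{Section:extended}

From now on $\omega$ is an arbitrary state. Put $L=N+1$, $x_+=\max(x,0)$, and
\begin{equation}\label{V}
\Omega=\frac{m^{3/2}}{N^{1/2}},\qquad
V(t)=\frac1\pi\sum_{r=1,3,5,\dots}\int_0^{\pi/2}\big(2m-|t\cos\phi-rL|\big)_+\,d\phi .
\end{equation}
Up to a bounded term, $2\pi V(t)$ is the phase-space area of the classical trajectories that start in the extended sender and are in the extended receiver at time $t$.

The entanglement fidelity of a protocol is
\begin{equation}\label{fid}
f(\Psi)=4^{-M}\sum_{x,y}\langle x|\Psi(|x\rangle\langle y|)|y\rangle .
\end{equation}
It is the overlap of a maximally entangled state $|\chi\rangle$ of $2M$ qubits with its image under $\id\otimes\Psi$. Universal transfer has $f\ge\lambda$.

\begin{theorem}
Fix $T\ge2$ and $K,\delta>0$. There are constants $C=C(T)$ and $\Omega_0=\Omega_0(T,K,\delta)$ such that the following holds for $m\le N/8$, $\Omega\ge\Omega_0$, $0\le t\le TN$ and every state $\omega$.
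\begin{enumerate}
\item
If $M\le V(t)-\delta\Omega$, then for every density matrix $\rho_*\ge e^{-K\Omega}$ there is a protocol satisfying Eq.~(\ref{universal}) exactly, with
\begin{equation}\label{lambda}
\lambda=1-e^{-K\Omega}.
\end{equation}
\item
For every $M$ and every protocol,
\begin{equation}\label{converse}
f(\Psi)\le2^{\,V(t)-M+C\Omega^{2/3}} .
\end{equation}
If the protocol restores the nondiagonal elements of all states, $\rho^{(R)}_{xy}=\lambda_{xy}\rho^{(S)}_{xy}$ for $x\ne y$, then $4^{-M}\sum_{x\ne y}|\lambda_{xy}|^2$ obeys the same bound.
\item
As $m/N\to0$,
\begin{equation}\label{max}
\max_{0\le t\le TN}V(t)=\Big(\frac{16}{3\sqrt3\,\pi}+o(1)\Big)\Omega ,
\end{equation}
and $t=L+2m/3$ attains the right-hand side.
\end{enumerate}
\end{theorem}

Below, the constants implied by $O(\cdot)$ depend only on $T$.

\subsection{General properties of map (\ref{Phi})}

The proof uses two facts derived in the Appendix. The first says that about $V(t)$ singular values of $F$ are close to one, while the sum of the others is of lower order.

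\begin{lemma}\label{Lemma:count}
For $m\le N/8$, $0\le t\le TN$ and sufficiently large $\Omega$, we have $V(t)=O(\Omega)$ and
\begin{equation}\label{count}
V(t)-O(\Omega^{2/3})\le\sum_j\sigma_j^2\le\sum_j\sigma_j\le V(t)+O(\Omega^{2/3}).
\end{equation}
In particular,
\begin{equation}\label{Delta}
\Delta:=\sum_j\sigma_j(1-\sigma_j)=O(\Omega^{2/3}).
\end{equation}
\end{lemma}

The second is a normal form of $\Phi$. Write $c_j=(\gamma_{j1}+i\gamma_{j2})/2$, where the Majorana operators $\gamma_{ja}$ are Hermitian Pauli strings. Put $\theta_j=\arccos\sigma_j$.

\begin{lemma}\label{Lemma:normal}
Up to unitary transformations of the extended sender and of the extended receiver, which do not depend on $\omega$,
\begin{equation}\label{normal}
\Phi(\rho)=\Tr_E\big[WB(\rho\otimes\omega)B^\dagger W^\dagger\big],\qquad
W=1\otimes\frac{1+P_E}2+\Pi\otimes\frac{1-P_E}2,
\end{equation}
\begin{equation}\label{B}
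B=\prod_{j=1}^mB_j(\theta_j),\qquad
B_j(\theta)=\prod_{a=1,2}\Big(\cos\frac\theta2+\sin\frac\theta2\;\gamma_{ja}\Pi\otimes\eta_{ja}\Big).
\end{equation}
Here $\eta_{ja}$ are $2m$ anticommuting Majorana operators of $E$. All $2m$ factors of $B$ commute.
\end{lemma}

We absorb these unitary transformations into the encoder and decoder.

\subsection{Transfer below and above the threshold}

\subsubsection{Case 1: $M\le V(t)-\delta\Omega$}

We send a code through the well-transmitted modes and remove the remaining mixing by Lemma~\ref{Lemma:exact}. That lemma amplifies the error by a factor exponential in $\Omega$, so the code must make the error smaller than any exponential.

\paragraph{Choice of modes.}
Let $k$ be the number of singular values with $\sigma_j\ge1-\Omega^{-1/6}$. The other singular values sum to at most $\Omega^{1/6}\Delta$. Lemma~\ref{Lemma:count} therefore gives $k\ge V(t)-O(\Omega^{5/6})$ and $k=O(\Omega)$. For large $\Omega$,
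\begin{equation}\label{good}
k-M\ge\frac{\delta\Omega}2,\qquad
\sin\frac{\theta_j}2=\sqrt{\frac{1-\sigma_j}2}\le\Omega^{-1/12}\quad(j\le k).
\end{equation}

\paragraph{Choice of code.}
Let $\ell=\lfloor\alpha\Omega\rfloor$ with $0<\alpha<\delta$, and let $\Pi_k=Z_1\cdots Z_k$. Let $\mathcal Q$ be the set of Pauli strings on the first $k$ qubits, taken up to phase, that are products of at most $\ell$ operators $\gamma_{ja}$ with $j\le k$, possibly multiplied by $\Pi_k$. Then
\[
|\mathcal Q|\le2\sum_{i\le\ell}\binom{2k}{i}\le2\Big(\frac{2ek}{\ell}\Big)^{\ell}.
\]
Since $k=O(\Omega)$ and $\alpha\log(1/\alpha)\to0$ as $\alpha\to0$, we can fix $\alpha=\alpha(T,\delta)$ so that $|\mathcal Q|^2\le2^{k-M}$ for large $\Omega$.

We now use the counting argument of Ref.~\cite{CRSS}. Choose a stabilizer code of $M$ qubits in $k$ qubits uniformly at random. The Clifford group acts transitively on the nonidentity Pauli strings. Hence a given such string commutes with the whole stabilizer with probability $(2^{k+M}-1)/(4^k-1)\le2^{M-k}$. There are fewer than $|\mathcal Q|^2$ products of two distinct elements of $\mathcal Q$, so for some code none of them commutes with the stabilizer. For this code the elements of $\mathcal Q$ have distinct syndromes and are all correctable.

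\paragraph{Decoding error.}
The encoder maps $|\psi\rangle$ to the code vector $|\bar\psi\rangle$ on the first $k$ qubits and puts the other $m-k$ qubits in the state $|0\rangle$. Purify $\omega$. The factors $B_j$ with $j>k$ act as the identity on the first $k$ qubits, because the strings in $\gamma_{ja}$ and $\Pi$ cancel there. Each of the two terms of $W$ acts on these qubits as $1$ or $\Pi_k$.

Expand the $2k$ factors of $B$ with $j\le k$. By (\ref{good}), the terms containing more than $\ell$ sines have total norm at most
\begin{equation}\label{beta}
\beta=4^k\,\Omega^{-\alpha\Omega/12}.
\end{equation}
The remaining terms of $WB$ produce a vector $\sum_{Q\in\mathcal Q}Q|\bar\psi\rangle\otimes|g_Q\rangle$, where the $|g_Q\rangle$ do not depend on $\psi$. An isometric implementation of syndrome decoding turns this vector into $|\psi\rangle\otimes|g\rangle$, with $|g\rangle$ independent of $\psi$.

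The isometry describing encoding, evolution and decoding is thus within $\beta$ of the map $|\psi\rangle\mapsto|\psi\rangle\otimes|g\rangle$ in operator norm. It follows that $\big|\|g\|-1\big|\le\beta$, so after normalizing $g$ the distance is at most $2\beta$. Two isometries at distance $x$ define channels at diamond distance at most $2x$. The resulting $M$-qubit channel $\Psi_0$ therefore satisfies
\[
\|\Psi_0-\id\|_\diamond\le4\beta\qquad\text{for every }\omega .
\]

\paragraph{Exact scaling.}
Apply Lemma~\ref{Lemma:exact} with $q=e^{-K\Omega}$ and $\nu=2^{M+3}\beta$. By (\ref{beta}),
\[
\ln\nu\le O(\Omega)-\frac{\alpha}{12}\,\Omega\ln\Omega\le-2K\Omega
\]
for large $\Omega$. Hence $q/(q+\nu)\ge1-\nu/q\ge1-e^{-K\Omega}$. Appending $\mathcal T$ to the decoder proves part 1. \hfill$\square$

\subsubsection{Case 2: arbitrary $M$ and arbitrary protocol}

Now let $k$ be the number of singular values greater than $1/2$. From the definition of $\Delta$,
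\begin{equation}\label{split}
k\le\sum_j\sigma_j+2\Delta,\qquad \sum_{j>k}\sigma_j\le2\Delta .
\end{equation}
Let $B^0$ be the operator (\ref{B}) with $\theta_j$ replaced by $\pi/2$ for all $j>k$.

First consider the map (\ref{normal}) with $B^0$ in place of $B$. By Eqs.~(\ref{rotation}) and (\ref{Heis}) of the Appendix, its output observables, taken in the Heisenberg picture, involve the sender only through the first $k$ qubits and the product $Z_{k+1}\cdots Z_m$. A circuit of C-NOT gates turns this product into $Z_{k+1}$. So the map factors through a system of at most $k+1$ qubits.

For any encoder, decoder and state of $E$, the final state of the reference and the receiver is then a mixture of vectors of Schmidt rank at most $2^{k+1}$. By the Cauchy--Schwarz inequality, each such vector has squared overlap at most $2^{k+1-M}$ with $|\chi\rangle$ \cite{TH}. The fidelity for $B^0$ is therefore at most $2^{k+1-M}$.

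Next we restore the weakly transmitted modes. For $j>k$ we have $B_j(\theta_j)=B_j(\pi/2)B_j(-\varphi_j)$, where $\varphi_j=\arcsin\sigma_j\le\pi\sigma_j/2$. Expanding the factors $B_j(-\varphi_j)$ gives
\begin{equation}\label{LCU}
B=B^0\sum_s x_s\,U_s\otimes U_s',\qquad
\sum_s|x_s|\le\prod_{j>k}\Big(1+\frac{\varphi_j}2\Big)^2\le e^{\pi\Delta},
\end{equation}
where $U_s$ is a unitary on the extended sender and $U_s'$ is a unitary on $E$.

Purify $\omega$ and implement $\mathcal E$ and $\mathcal D$ by isometries. Then $\sqrt{f(\Psi)}$ is the norm of the projection of the final vector on $|\chi\rangle$, and this vector is linear in $B$. In the $s$th term of (\ref{LCU}), $U_s$ changes only the encoder and $U_s'$ changes only the state of $E$. The bound for $B^0$ thus applies to each term. The triangle inequality gives
\[
f(\Psi)\le2^{k+1-M}e^{2\pi\Delta}.
\]
Together with (\ref{split}) and Lemma~\ref{Lemma:count}, this proves (\ref{converse}).

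Finally, suppose that the protocol restores the nondiagonal elements. The matrix with elements $\langle x|\Psi(|x\rangle\langle y|)|y\rangle$ is a principal submatrix of $J(\Psi)$, so it is nonnegative. Its nondiagonal elements are $\lambda_{xy}$ and its diagonal elements are at most one. Take its complex conjugate and raise the diagonal elements to one. The result is nonnegative with unit diagonal, so elementwise multiplication by it is a channel. Appending this channel to the decoder gives a protocol with $f\ge4^{-M}\sum_{x\ne y}|\lambda_{xy}|^2$. Applying (\ref{converse}) to that protocol completes part 2. \hfill$\square$

\subsection{Optimization over $t$}

After the substitution $\xi=t(1-\cos\phi)$, the $r$th term of (\ref{V}) becomes
\[
V_r=\frac1\pi\int_0^t\frac{\big(2m-|t-rL-\xi|\big)_+}{\sqrt{\xi(2t-\xi)}}\,d\xi .
\]
It vanishes if $t-rL\le-2m$, so only boundedly many terms occur. Let $m/N\to0$. If $t-rL\ge\sqrt{mN}$, then $\xi\ge\sqrt{mN}/2$ on the support of the integrand, and $V_r=O(\Omega(m/N)^{1/4})=o(\Omega)$.

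At most one value of $r$ remains. For it, $2t-\xi=2rN(1+o(1))$ on the support. With $a=(t-rL)/(2m)$ and $\xi=2my$ we obtain
\[
V_r=(1+o(1))\frac{2\Omega}{\pi\sqrt r}\,I(a),
\]
\[
I(a)=\int_0^\infty\frac{(1-|a-y|)_+}{\sqrt y}\,dy
=\frac43\Big[(a+1)_+^{3/2}-2a_+^{3/2}+(a-1)_+^{3/2}\Big].
\]
The derivative $I'(a)=2[(a+1)_+^{1/2}-2a_+^{1/2}+(a-1)_+^{1/2}]$ is positive for $-1<a<1/3$ and negative for $1/3<a\le1$. It is also negative for $a>1$, by concavity of the square root. The maximum is $I(1/3)=8/(3\sqrt3)$. The best choice is therefore $r=1$ and $t=L+2m/3$, which gives (\ref{max}). This completes the proof of the Theorem. \hfill$\square$

\subsection{Choice of the matrix $\rho_*$}
\label{Section:rhostar}

Since $M=O(\Omega)$ in part 1, a suitable $K$ admits the maximally mixed state, or the thermal state at any fixed finite $b$, as $\rho_*$. It also admits diagonal matrices exponentially close to $\mathrm{diag}(0,\dots,0,1)$. That matrix itself is excluded at nonzero temperature, for the following reason. If $\omega$ has full rank, $N>2m$ and $\sigma_1<1$, then universal transfer requires $\rho_*>0$ and $\lambda<1$. A related obstruction to perfect transfer appears in Ref.~\cite{Kay2}.

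To prove this, expand $B=\sum_Ax_A\,\gamma_A\Pi^{|A|}\otimes\eta_A$. Here $A$ runs over the subsets of the $2m$ labels $(j,a)$, and $\gamma_A$, $\eta_A$ are ordered products. All $x_A$ are nonzero, because $0<\theta_j\le\pi/2$. The matrices $\gamma_A\Pi^{|A|}$ form a basis. The operators $(1+P_E)\eta_A$ are mutually orthogonal, because $P_E$ has degree $2(N-m)>2m$ in the Majorana operators.

Since $(1+P_E)W=1+P_E$ and $\omega>0$, the Kraus operators of (\ref{normal}) span all matrices. Hence $\Phi(\rho)>0$ for every state $\rho$, and the kernel of $\Psi(\rho)$ does not depend on $\rho$. By (\ref{universal}), this kernel is zero for the maximally mixed state. Taking $\rho=\rho_*$ now gives $\rho_*>0$, and taking a pure $\rho$ gives $\lambda<1$.

\subsection{Summary of results}

For the thermal line, a protocol with smaller $m$ is a special case of one with larger $m$, since the encoder can prepare the additional nodes in the thermal state. We can therefore solve (\ref{max}) for $m$. Let $M\to\infty$ and $M/N\to0$, and put
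\begin{equation}\label{mc}
m_c=3\Big(\frac\pi{16}\Big)^{2/3}(M^2N)^{1/3}\approx1.01\,(M^2N)^{1/3}.
\end{equation}
Table~\ref{Table:1} shows what happens on the two sides of $m_c$. Its last row holds because a perfect transfer that succeeds with probability $p$, as signalled by a measurement at the receiver, has $f\ge p$.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
Best attainable value & $m\ge(1+\delta)m_c$ & $m\le(1-\delta)m_c$\\ \hline
Universal scale factor $\lambda$ & $\ge1-e^{-KM}$ & $\le e^{-cM}$\\
Mean of $|\lambda_{xy}|^2$ over $x\ne y$ & $\ge1-e^{-KM}$ & $\le e^{-cM}$\\
Entanglement fidelity & $\ge1-e^{-KM}$ & $\le e^{-cM}$\\
Probability of perfect transfer & no claim & $\le e^{-cM}$\\ \hline
\end{tabular}
\caption{Transfer of $M$ qubits in time $t\le TN$ along the thermal line, for $1\ll M\ll N$ and any temperature. The constants $K>0$ and $0<\delta<1$ are arbitrary but fixed, and $c=c(\delta)>0$.}
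\label{Table:1}
\end{table}

\section{Conclusion}
\label{Section:conclusion}

Block-scaled transfer need not be confined to special states. With one operation at each end, the homogeneous $XX$ chain scales the whole density matrix of an arbitrary $M$-qubit state by a factor exponentially close to one. The number of nodes required at each end is given by (\ref{mc}). Since (\ref{converse}) bounds the fidelity of all protocols, exact scaling at infinite temperature needs asymptotically no more nodes than approximate transfer along a line in its ground state.

We end with remarks on the scope of these results.
\begin{enumerate}
\item
The encoder and the syndrome decoder do not depend on the state of the line. The final channel $\mathcal T$ does, so exact scaling requires $\omega$ to be known.
\item
Unlike the restoring transformations of Refs.~\cite{Z,FPZ}, our operations need not conserve the excitation number. At $b=0$ this freedom is necessary. By the Proposition, applied to $m$ qubits, an encoder that preserves coherence orders loses all odd orders.
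\item
The Theorem is asymptotic, and its code is obtained by counting. We give no efficient circuit for the decoder and no optimized values for short chains. The results of Sec.~\ref{Section:bare} hold for every length.
\item
The bound (\ref{converse}) concerns the Hamiltonian (\ref{H}), times of order $N$, and one operation at each end. It does not cover control during the evolution \cite{Has,YO} or the revivals that occur at much longer times for special lengths \cite{SO}.
\end{enumerate}

\section{Appendix. Derivation of the transfer map and its singular values}
\label{Section:appendix}

\subsection{Jordan--Wigner transformation}

Here we prove Lemma~\ref{Lemma:normal}. In terms of (\ref{JW}),
\[
H=\sum_{j,k}h_{jk}c_j^\dagger c_k,\qquad e^{iHt}c_je^{-iHt}=\sum_k(e^{-iht})_{jk}c_k .
\]
For an $m$-qubit matrix $Y$, let $Y_R$ denote $Y$ acting on the last $m$ spins. Let $\iota(Y)$ be obtained by writing $Y$ as a polynomial in $c_1,\dots,c_m$ and their adjoints and replacing $c_j$ by $c_{N-m+j}$. Each factor in $\iota(Y)$ carries the additional string $Z_1\cdots Z_{N-m}=P\,\Pi_R$. Therefore
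\begin{equation}\label{string}
Y_R=\iota(Y)\quad(Y\text{ even}),\qquad Y_R=P\,\iota(\Pi Y)\quad(Y\text{ odd}).
\end{equation}

A unitary change of the $m$ fermionic modes is implemented by an $m$-qubit unitary commuting with $\Pi$. By the singular value decomposition, such changes at the two ends make $F=\mathrm{diag}(\sigma_j)$. The $j$th receiver mode then evolves into $\cos\theta_j\,c_j+\sin\theta_j\,e_j$, where $e_j$ is a linear combination of $c_{m+1},\dots,c_N$. The anticommutation relations show that the modes $e_j$ with $\theta_j\ne0$ are orthonormal. Since $N-m\ge m$, we can choose the others so that all $m$ modes are orthonormal.

Write $e_j=\Pi\otimes(\eta_{j1}+i\eta_{j2})/2$. Then
\[
c_j^\dagger e_j-e_j^\dagger c_j=\frac12\sum_{a=1,2}\gamma_{ja}\Pi\otimes\eta_{ja}.
\]
The $2m$ operators $\gamma_{ja}\Pi\otimes\eta_{ja}$ commute and square to $-1$. Hence $B_j(\theta)=\exp[\theta(c_j^\dagger e_j-e_j^\dagger c_j)]$, and
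\begin{equation}\label{rotation}
B^\dagger c_jB=\cos\theta_j\,c_j+\sin\theta_j\,e_j .
\end{equation}
Thus $\iota(Y)$ evolves into $B^\dagger(Y\otimes1)B$. Since $P$ commutes with $H$ and $B$, Eq.~(\ref{string}) shows that $Y_R$ evolves into
\begin{equation}\label{Heis}
\begin{cases}
B^\dagger(Y\otimes1)B,&Y\text{ even},\\
P\,B^\dagger(\Pi Y\otimes1)B=B^\dagger(Y\otimes P_E)B,&Y\text{ odd}.
\end{cases}
\end{equation}
In both cases this equals $B^\dagger W^\dagger(Y\otimes1)WB$, which proves (\ref{normal}). \hfill$\square$

\subsection{Reduced density matrix for the thermal line}
\label{Section:reduced}

Here we prove the Proposition, so $m=M$. Identify the $N$-qubit matrices with an exterior algebra as in Sec.~\ref{Section:bare}. Let $\mathcal R$ be the homomorphism of exterior algebras that sets the generators with $j\le N-M$ to zero and renames $c_{N-M+j}$ as $c_j$. Distinct Majorana monomials are orthogonal with respect to the trace, so
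\[
\Tr[\iota(Y)X]=2^{N-M}\Tr[Y\,\mathcal R(X)] .
\]
The partial trace preserves parity. Combining the last identity with (\ref{string}) gives
\begin{equation}\label{partial}
\Tr_{1,\dots,N-M}X=
\begin{cases}2^{N-M}\,\mathcal R(X),&X\text{ even},\\ 2^{N-M}\,\mathcal R(XP)\,\Pi,&X\text{ odd}.\end{cases}
\end{equation}

We have $Z_j=2c_j\wedge c_j^\dagger$, and the ordinary and exterior products agree for operators built from disjoint sets of modes. Showing the number of nodes as a superscript, we get for any real $s$
\begin{equation}\label{product}
(\varrho_s^{(M)}\wedge w)\otimes\varrho_s^{(N-M)}=\varrho_s^{(N)}\wedge w .
\end{equation}
The evolution $X\mapsto e^{-iHt}Xe^{iHt}$ maps $c_k^\dagger$ to $\sum_j(e^{-iht})_{jk}c_j^\dagger$, so it respects exterior products. It fixes $\varrho_s^{(N)}$, which is a function of the excitation number. Also $\mathcal R(\varrho_s^{(N)})=2^{M-N}\varrho_s^{(M)}$. Evolution followed by $2^{N-M}\mathcal R$ therefore maps (\ref{product}) to $\varrho_s^{(M)}\wedge\Gamma w$.

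Taking $s=\tau$ and even $w$ gives (\ref{even}). For odd $w$, the identity $(1+\tau Z)Z=\tau(1+Z/\tau)$ yields
\[
\big[(\varrho_{1/\tau}^{(M)}\wedge w)\Pi\otimes\varrho_\tau^{(N-M)}\big]P=\tau^{N-M}\varrho_{1/\tau}^{(N)}\wedge w .
\]
Since $P$ commutes with $H$, the second line of (\ref{partial}) with $s=1/\tau$ gives (\ref{odd}).

If $\tau=0$ and $\rho$ is odd, all terms of $(\rho\otimes\varrho_0)P$ have degree at least $2(N-M)+1>2M$. Evolution preserves the degree, and $\mathcal R$ annihilates such terms. \hfill$\square$

\subsection{Evolution of wave packets}

The rest of the Appendix proves Lemma~\ref{Lemma:count}. The letter $C$ denotes constants depending only on $T$. Put $\epsilon=N^{-1/3}$ and $s=\lceil N^{1/3}\rceil$. Then $m\epsilon=\Omega^{2/3}$, so $2s<m$ for large $\Omega$.

We first work on the infinite lattice, with $(h\psi)(j)=[\psi(j+1)+\psi(j-1)]/2$ and $U=e^{-iht}$. Let $X$ be the position operator. Let $p$ be the momentum, defined so that $e^{-i\theta j}$ has momentum $\theta$. Then
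\[
h=\cos p,\qquad U^\dagger XU=X+t\sin p,\qquad [X,\sin p]=-i\cos p .
\]
Fix a smooth real function $g_0$ supported in $[-1,1]$ with $g_0(0)\ne0$. Let $g(j)$ be the unit vector proportional to $g_0(j/s)$. For integer $x$ and $\theta\in[-\pi,\pi]$, define a packet and its classical position at time $t$ by
\[
\psi_{x\theta}(j)=g(j-x)e^{-i\theta j},\qquad y=x+t\sin\theta .
\]

Take $p-\theta$ in $[-\pi,\pi]$. We have $|p-\theta|\le\frac\pi2|e^{i(p-\theta)}-1|$, and $e^{i(p-\theta)}-1$ acts as a finite difference on the envelope. Smoothness of $g_0$ then gives
\[
\|(p-\theta)^n(X-x)^l\psi_{x\theta}\|\le Cs^{\,l-n},\qquad 0\le n\le4,\quad 0\le l\le2 .
\]
Put $A=X-x$, $D=\sin p-\sin\theta$ and $a=|\cos\theta|/s+1/s^2$. Using $|D|\le|\cos\theta|\,|p-\theta|+(p-\theta)^2/2$ and $|\cos p|\le|\cos\theta|+|p-\theta|$, we find for $\psi=\psi_{x\theta}$
\[
\|A^2\psi\|\le s^2,\qquad \|DA\psi\|+\|(\cos p)\psi\|\le Csa,\qquad \|D^2\psi\|\le Ca^2 .
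\]
Since $U^\dagger(X-y)^2U=A^2+2tDA-it\cos p+t^2D^2$, it follows that $\|(X-y)^2U\psi\|\le C(s+ta)^2$. For $t\le TN$ this reads
\begin{equation}\label{width}
\|(X-y)^2U\psi_{x\theta}\|\le w_\theta^2,\qquad w_\theta=CN\epsilon\,(\epsilon+|\cos\theta|).
\end{equation}
In particular, the part of $U\psi_{x\theta}$ at distance at least $d$ from $y$ has norm at most $\min(1,w_\theta^2/d^2)$.

The finite chain is obtained by the method of images. The map
\[
\psi(j)\mapsto\sum_{n\in\mathbb Z}\big[\psi(2nL+j)-\psi(2nL-j)\big]
\]
commutes with $h$ and produces functions vanishing at $j=0$ and $j=L$. For finitely supported $\psi$, define the vector $\tilde F\psi$ on the extended receiver by
\begin{equation}\label{images}
(\tilde F\psi)(L-l)=\sum_{r\ \mathrm{odd}}\big[(U\psi)(rL-l)-(U\psi)(rL+l)\big],\qquad l=1,\dots,m,
\end{equation}
where $r$ takes both signs. If $\psi$ is supported in $[1,m]$, then $\tilde F\psi=F\psi$.

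Let $\mathcal I$ be the union of the intervals $[rL-m,rL]$ and $[rL,rL+m]$ over odd $r$, and let $\mathcal Z$ be the set of their endpoints. Consider one of these intervals, and let $d$ be the distance from $y$ to its nearer endpoint. The norm of its contribution to (\ref{images}) is within $\min(1,w_\theta^2/d^2)$ of one if it contains $y$, and of zero otherwise. By the triangle inequality,
\begin{equation}\label{classical}
\Big|\,\|\tilde F\psi_{x\theta}\|-\mathbf 1_{\mathcal I}(y)\Big|\le R(x,\theta):=2\sum_{z\in\mathcal Z}\min\Big(1,\frac{w_\theta^2}{(y-z)^2}\Big).
\end{equation}

We claim that, for $|x|\le2m$,
\begin{equation}\label{averages}
\int_{-\pi}^\pi R(x,\theta)\,d\theta\le C\epsilon,\qquad
v(x):=\int_{-\pi}^\pi\mathbf 1_{\mathcal I}(y)\,\frac{d\theta}{2\pi}\le C\sqrt{\frac mN}.
\end{equation}
An endpoint with index $r$ has $|z-x|\ge|r|L-3m\ge5|r|L/8$. If $|z-x|\ge2t$, then $|y-z|\ge|r|L/4$, and the corresponding term of $R$ is at most $C\epsilon^2/r^2$. These terms sum to at most $C\epsilon^2$. The other endpoints are bounded in number and exist only if $t>L/4$.

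Fix one of the latter and one quadrant of $\theta$. Write $|\sin\theta|=\cos\phi$ with $0\le\phi\le\pi/2$, so that $|\cos\theta|\le\phi$. Then $|y-z|=t|\cos\phi-\zeta|$ for a real constant $\zeta$. Let $\phi_0\in[0,\pi/2]$ minimize $|\cos\phi_0-\zeta|$. We have
\begin{equation}\label{cos}
|\cos\phi-\zeta|\ge|\cos\phi-\cos\phi_0|\ge\frac2{\pi^2}(\phi+\phi_0)\,|\phi-\phi_0| .
\end{equation}
If $|\phi-\phi_0|\ge\epsilon$, then $\epsilon+|\cos\theta|\le2(\phi+\phi_0)$, and hence $w_\theta/|y-z|\le C\epsilon/|\phi-\phi_0|$. The term of $R$ is therefore at most $C\min(1,\epsilon^2/(\phi-\phi_0)^2)$, whose integral is at most $C\epsilon$. This proves the first bound in (\ref{averages}).

For the second bound, $|y-rL|\le m$ is possible only if $t\ge L/2$, and only for boundedly many $r$. In each quadrant, (\ref{cos}) with $z=rL$ then gives $(\phi-\phi_0)^2\le Cm/N$, as required.

\subsection{Sums of singular values}

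The operator $\int|\psi_{x\theta}\rangle\langle\psi_{x\theta}|\,d\theta/2\pi$ is multiplication by $g(j-x)^2$. The sum of these operators over all $x$ is the identity. Let $P_S$ be the projector on the nodes $1,\dots,m$. Then
\[
F=\tilde FP_S=\sum_{x=1-s}^{m+s}\int_{-\pi}^\pi|\tilde F\psi_{x\theta}\rangle\langle P_S\psi_{x\theta}|\,\frac{d\theta}{2\pi}.
\]
Taking the trace norm and using (\ref{classical}) and (\ref{averages}), we get
\begin{equation}\label{upper}
\sum_j\sigma_j\le\sum_{x=1-s}^{m+s}\big(v(x)+C\epsilon\big).
\end{equation}

The packets with $s+1\le x\le m-s$ are supported in $[1,m]$, and the sum of the above operators over these $x$ is at most $P_S$. By (\ref{classical}), $\|\tilde F\psi_{x\theta}\|^2\ge\mathbf 1_{\mathcal I}(y)-2R(x,\theta)$. Hence
\begin{equation}\label{lower}
\sum_j\sigma_j^2=\Tr F^\dagger F\ge\sum_{x=s+1}^{m-s}\int_{-\pi}^\pi\|\tilde F\psi_{x\theta}\|^2\,\frac{d\theta}{2\pi}\ge\sum_{x=s+1}^{m-s}\big(v(x)-C\epsilon\big).
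\end{equation}
The right-hand sides of (\ref{upper}) and (\ref{lower}) differ from $\sum_{x=1}^mv(x)$ by $O(m\epsilon+s\sqrt{m/N})=O(\Omega^{2/3})$.

It remains to evaluate this sum. Since $\mathcal I=-\mathcal I$, negative $\theta$ can be exchanged for negative $x$:
\[
\sum_{x=1}^mv(x)=\frac1{2\pi}\int_0^\pi\#\{x:\ 1\le|x|\le m,\ x+t\sin\theta\in\mathcal I\}\,d\theta .
\]
For each $\theta$, the interval $[t\sin\theta-m,\,t\sin\theta+m]$ meets at most one interval $[rL-m,\,rL+m]$, and that one has $r>0$. Their overlap has length $(2m-|t\sin\theta-rL|)_+$, which differs from the number of points counted by at most two. Comparison with (\ref{V}) gives $\sum_{x=1}^mv(x)=V(t)+O(1)$. This proves (\ref{count}). The second bound in (\ref{averages}) gives $V(t)=O(\Omega)$. \hfill$\square$

\end{document}
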